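\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\CC}{\widehat{\mathbb C}}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\mathbf e}
\newcommand{\ii}{\mathrm i}
\newcommand{\ov}{\overline}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Boundaries of hyperbolic components of Newton maps of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the hyperbolic components in the space of Newton maps of degree $d\geq3$ with marked critical points. There are two main results.

$\bullet$ The closure of every capture component is a closed ball, and its boundary is a sphere $S^{2d-5}$ of semi-hyperbolic maps. For $d=3$ the boundary is a quasicircle.

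$\bullet$ For every $d\geq4$, some bounded hyperbolic component has a boundary which is not locally connected.

The first result extends the Jordan curve theorem of Roesch, Wang and Yin to all degrees, for the bounded components whose only attracting cycles are the roots. The second shows that this restriction cannot be dropped.
\end{abstract}
\maketitle

\section{Introduction}

Let $P$ be a polynomial of degree $d\geq3$ with simple roots $\xi_1,\dots,\xi_d$. Its \emph{Newton map} is
$$f(z)=z-\frac{P(z)}{P'(z)}.$$
The roots are superattracting fixed points. The only other fixed point is $\infty$, with multiplier $d/(d-1)$. The remaining critical points $c_1,\dots,c_{d-2}$ are the zeros of $P''$ and are called \emph{free}. An attracting cycle other than a root is called \emph{extraneous}.

Let $\mathcal X_d$ be the space of these maps with the roots and the free critical points labelled, normalized by $\xi_1=0$, $\xi_2=1$. It is a smooth affine variety of dimension $d-2$. The moduli space $\mathcal M_d$ is its quotient by the finite group of relabellings. A hyperbolic component is \emph{bounded} if its closure is compact. It is a \emph{capture component} if every free critical point is attracted by a root and none lies in an immediate basin.

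\subsection{What is known}

{\it The dynamical plane.} Roesch \cite{Ro} constructed puzzles for cubic Newton maps. Puzzles in all degrees are due to Wang, Yin and Zeng \cite{WYZ} and to Drach and Schleicher \cite{DS}; see also \cite{DMRS,RYZ}.

{\it Boundedness.} Nie and Pilgrim \cite{NP} showed that a component is unbounded if a free critical point lies in an immediate root basin. Gao and Nie \cite{GN} proved the converse for $d=4$.

{\it Boundaries in higher dimension.} Cao, Wang and Yin \cite{CWY} proved that capture components of critically marked \emph{polynomials}, in families defined by periodic critical relations, are bounded by spheres. Milnor \cite{M2} gave an example of a hyperbolic component whose closure is not locally connected. He predicted this behavior when one cycle attracts two free critical points.

\subsection{Main results}

Our starting point is the following theorem.

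\begin{thm}[Roesch--Wang--Yin \cite{RWY}]\label{rwy}
In $\mathcal M_3$, the unbounded hyperbolic component is bounded by a Jordan arc, and every other hyperbolic component by a Jordan curve.
\end{thm}

The case $d\geq4$ is left open in \cite{RWY}. Recall that a rational map is \emph{semi-hyperbolic} if it has no parabolic cycle and no recurrent critical point in its Julia set.

\begin{thm}\label{ball}
Let $d\geq3$ and let $\HH\subset\mathcal X_d$ be a capture component.

1. The closure $\ov\HH$ is homeomorphic to the closed ball of dimension $2d-4$, by a homeomorphism taking $\partial\HH$ onto the sphere $S^{2d-5}$.

2. Every map on $\partial\HH$ is semi-hyperbolic.
\end{thm}

By \cite{NP}, this covers every bounded component without extraneous cycles. It follows that capture components of $\mathcal M_d$ have compact, locally connected closures and boundaries. The proof also describes the Julia set of each boundary map as an explicit quotient (Proposition \ref{quot}). In degree three we obtain more than Theorem \ref{rwy} gives.

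\begin{thm}\label{quasi}
The boundary of every capture component of $\mathcal X_3$ is a quasicircle.
\end{thm}

It is natural to ask whether \emph{all} bounded components are bounded by spheres, as they are for $d=3$. This fails in every higher degree.

\begin{thm}\label{nlc}
Let $\HH\subset\mathcal X_d$ be a hyperbolic component whose maps have no free critical point in an immediate root basin, and exactly one critical point attracted by an extraneous cycle. Suppose that the immediate basin of this cycle touches the immediate basin of a root which attracts a free critical point. Then $\ov\HH$ and $\partial\HH$ are compact and not locally connected. Such components exist for every $d\geq4$.
\end{thm}

For $d=4$, no cycle in these examples attracts two free critical points.

Two questions are not settled here. We do not classify the remaining components with extraneous cycles. Also, as in \cite{CWY}, the critical marking is used in the proof of Theorem \ref{ball}. For $d\geq4$ we do not decide whether the projection of $\partial\HH$ to $\mathcal M_d$ makes identifications beyond those due to symmetries of $\HH$.

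\subsection{Organization of the paper}

Section \ref{s2} recalls the puzzle theory and the model of a capture component, which we take from \cite{M1,CWY}. The arguments of \cite{CWY} rest on external rays, which Newton maps lack. Section \ref{s3} supplies the replacement: limits of internal rays are confined to the ends of the puzzle, even when the degree drops. Section \ref{s4} describes the maps on the boundary of a capture component. Theorems \ref{ball} and \ref{quasi} are proved in Section \ref{s5}, and Theorem \ref{nlc} in Section \ref{s6}.

\subsection{Notations}

$\D_r$ is the disk $\{|z|<r\}$, $\D=\D_1$, and distances in $\CC$ are spherical. $B_i=B_i(f)$ is the immediate basin of $\xi_i$, and $\mathcal B(f)$ is the union of the basins of all roots. A component $U$ of $\mathcal B(f)$ is a \emph{root component}. Its \emph{level} $\ell(U)$ is the least $\ell$ such that $f^\ell(U)$ is some $B_i$. The union of the boundaries of all root components is $X(f)$. A \emph{prepole} is a point of $\bigcup_{n\geq0}f^{-n}(\infty)$. We pass to subsequences without changing notation.

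\section{Description of the hyperbolic components}\label{s2}

\subsection{The puzzle}

Let $\mathcal Q$ be the class of Newton maps, of polynomials of degree at least two with simple roots, which have degree two on every $B_i$. For $f\in\mathcal Q$ let $\psi_i=\psi_{i,f}:\D\to B_i$ be the conformal map with $f(\psi_i(u))=\psi_i(u^2)$. We call $|u|$ the \emph{modulus} of $\psi_i(u)$. The images of radii are the \emph{internal rays}, oriented away from the root. The sets
$$\Gamma_M=f^{-M}\Big(\{\infty\}\cup\bigcup_i\psi_i\big(\ov\D_{1/2}\cup[0,1)\big)\Big)$$
increase with $M$, and their union consists of $\mathcal B(f)$ and the prepoles. For $z$ outside this union, let $Y_M(z)$ be the component of $\CC\setminus\Gamma_M$ containing $z$. The \emph{end} of $z$ is $\e(z)=\bigcap_MY_M(z)$. For a prepole we put $\e(z)=\{z\}$.

\begin{thm}[\cite{WYZ}; see also \cite{DMRS,DS,RYZ}]\label{puzzle}
Let $f\in\mathcal Q$.

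1. Each $\psi_i$ extends to a homeomorphism $\ov\D\to\ov{B_i}$, with $\psi_i(1)=\infty$.

2. Any two points of $\Gamma_M$ are joined by a path in some $\Gamma_{M'}$. Each prepole has arbitrarily small Jordan neighborhoods with boundary in some $\Gamma_M$.

3. Ends are full continua, $f(\e(z))=\e(f(z))$, and $\e(z)=\bigcap_M\ov{Y_M(z)}$ if $z$ is not a prepole. A nontrivial end is eventually periodic. A nontrivial periodic end is the filled Julia set of a polynomial-like restriction of an iterate of $f$.

4. An end meets each $\ov{B_i}$ in at most one point.
\end{thm}

In \cite{WYZ} the map is first made postcritically finite in $\mathcal B(f)$ by surgery, and the puzzle is cut out by a graph lying between the fixed rays and an iterated preimage of them. Neither convention affects the statement. Each cycle of nontrivial ends contains a critical point, so there are finitely many such cycles.

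The next lemma is a fixed point count in the manner of \cite{DMRS,WYZ}.

\begin{lem}\label{tree}
Let $f\in\mathcal Q$. Every component $K$ of $f^{-\ell}(\ov{B_i})$ has connected complement. Consequently $K$ is a \emph{tree of disks}: the root components in $K$ are Jordan domains, and they form no cyclic chain touching at distinct points.
\end{lem}

\begin{proof}
We use induction on $\ell$, so that $K'=f(K)$ has connected complement. Near $\infty$ the set $f^{-\ell}(\ov{B_i})$ coincides with $\ov{B_i}$. Hence all $B_j$, $j\neq i$, lie in one component of $\CC\setminus K$. Suppose that $O$ is another component. Then $\ov O$ contains no fixed point. Since $\partial f(O)\subset K'$ and $f(O)\not\subset K'$, we have $f(O)\supset\CC\setminus K'$. The connected set $K'$ lies in $f^{-\ell}(\ov{B_i})$, so either $K'\subset O$ or $K'\cap O=\emptyset$.

In the first case $f(z)-z$ has winding number one along Jordan curves in $O$ approximating $\partial O$, so it vanishes in $O$. In the second case $f$ maps a subdomain of $O$ properly onto $O$. Let $R:\D\to O$ be a Riemann map; it is uniformly continuous because $K$ is locally connected. By Rouch\'e's theorem, $R^{-1}fR(\zeta)=r\zeta$ has a solution for every $r<1$. Letting $r\to1$ gives a fixed point in $\ov O$. Both cases are impossible.

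If $K$ were not a tree of disks, it would contain a Jordan curve made of crosscuts of root components. Both sides of this curve would meet the Julia set, hence the basins of other roots.
\end{proof}

\subsection{The model}

Let $\HH\subset\mathcal X_d$ be a hyperbolic component contained in $\mathcal Q$. By Milnor \cite[\S9]{M1}, a hyperbolic component of rational maps with marked fixed points and connected Julia sets is canonically homeomorphic to the space of boundary-marked Blaschke products describing the map on its critical Fatou components. The Newton maps form the slice where the $d$ factors belonging to the roots are $z^2$. Thus $\HH$ is a cell with a unique postcritically finite map $f_0$.

For $f\in\HH$, extend the holomorphic motion $J(f_0)\to J(f)$ to an orientation preserving homeomorphism $h_f$ of $\CC$. We choose it to match the attracting cycles, to equal $\psi_{i,f}\circ\psi_{i,f_0}^{-1}$ on $B_i(f_0)$, and to satisfy $f\circ h_f=h_f\circ f_0$ outside the Fatou components containing free critical points. The letter $U$ will denote a root component of $f_0$, and $U(f)=h_f(U)$.

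Now let $\HH$ be a capture component. Let $U_j$ contain $c_j(f_0)$, and put $I(U)=\{j:U_j=U\}$. Consider families $q=(q_U)_{\ell(U)\geq1}$, where $q_U$ is a monic centered polynomial of degree $\delta_U=1+\#I(U)$ with labelled critical points $\omega_j$, $j\in I(U)$. All but finitely many $q_U$ are the identity, and these families form a space $\C^{d-2}$. Put
\begin{gather*}
Q_{B_i}=\mathrm{id},\qquad Q_U=Q_{f_0(U)}\circ q_U,\qquad \Lambda_U(q)=Q_U^{-1}(\ov\D),\\
W_j(q)=Q_{U_j}(\omega_j),\qquad \mathcal C=\{q:\max_j|W_j(q)|\leq1\}.
\end{gather*}
As observed in \cite{CWY}, $\mathcal C$ is a closed ball with interior $\{\max|W_j|<1\}$. Indeed, with $D_U=\deg Q_U$, the action $Q_U(z)\mapsto tQ_U(t^{-1/D_U}z)$, $t>0$, scales the coordinates with positive weights and multiplies each $W_j$ by $t$. By induction on the level, the $W_j$ vanish together only at the origin.

For $q\in\mathcal C$ the set $\Lambda_U(q)$ is a tree of disks. Its exterior Riemann map $\gamma_{U,q}(z)=z+O(1/z)$ satisfies $Q_U(\gamma_{U,q}(z))=z^{D_U}$. Components of preimages of small sets under $Q_U$ are uniformly small, so $\gamma_{U,q}(z)$ is continuous on $\mathcal C\times\{|z|\geq1\}$. In particular the sets $\Lambda_U(q)$ are locally connected uniformly in $q$.

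A boundary-marked Blaschke product over $\Lambda_{f_0(U)}$ corresponds to a unique $q_U$: glue in the $\delta_U$-fold cover of the exterior and uniformize. Milnor's theorem therefore takes the following form, which is the one used in \cite{CWY}.

\begin{fact}\label{model}
There is a homeomorphism $\Psi:\operatorname{int}\mathcal C\to\HH$ with $\Psi(0)=f_0$ and the following property. For $f=\Psi(q)$ there are homeomorphisms $\psi_{U,f}:\Lambda_U(q)\to\ov{U(f)}$, conformal in the interior, such that
$$\psi_{B_i,f}=\psi_{i,f},\quad f\circ\psi_{U,f}=\psi_{f_0(U),f}\circ q_U\ \ (\ell(U)\geq1),\quad\psi_{U_j,f}(\omega_j)=c_j(f).$$
If $\partial U$ is identified with the unit circle by $\psi_{U,f_0}$, then $h_f=\psi_{U,f}\circ\gamma_{U,q}$ on $\partial U$.
\end{fact}

In the situation of Theorem \ref{nlc} the model has one further factor $\D$, the multiplier $\mu$ of the extraneous cycle. If this cycle attracts $c_1$, then $(\mu,W_2,\dots,W_{d-2}):\HH\to\D^{d-2}$ is a finite branched covering.

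\section{Limits of internal rays}\label{s3}

\subsection{Confinement and compactness}

Let $f_n\in\mathcal Q$ have degree $d$. Suppose that the first $m$ roots converge to distinct points of $\C$, where $2\leq m\leq d$, and that the others tend to $\infty$. Since $1/(z-f_n(z))=\sum_i1/(z-\xi_i)$, the maps $f_n$ converge locally uniformly on $\C$ to a Newton map $f$ of degree $m$. A free critical point in an immediate basin persists under perturbation, so $f\in\mathcal Q$. For $i\leq m$, the maps $\psi_{i,n}=\psi_{i,f_n}$ converge to $\psi_i=\psi_{i,f}$ locally uniformly on $\D$.

\begin{lem}\label{tail}
Let $i\leq m$ and $u_n\to u$ in $\ov\D$, with $|u|=1$. Then every limit point of $\psi_{i,n}(u_n)$ lies in $\e(\psi_i(u))$.
\end{lem}

\begin{proof}
Call a \emph{tail} any Hausdorff limit of arcs of internal rays of $B_i(f_n)$ on which the modulus tends uniformly to $1$. By letting the initial modulus tend to $1$ slowly, we find a tail $L$ containing $\psi_i(u)$ and the given limit point. A tail misses $\mathcal B(f)$, because a neighborhood of a point of $\mathcal B(f)$ comes close to a root in a bounded number of steps. If $L$ contains no prepole, it lies in an end. It remains to show that a tail containing a prepole is a point.

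Let $N_t$, $t\leq2$, be the disk of radius $t$ in a linearizing coordinate of $f$ at $\infty$, and let $\lambda$ be the multiplier. Choose a neighborhood $D\Subset N_1$ of $\infty$ as in Theorem \ref{puzzle}(2). By Theorem \ref{puzzle}(1), there is $N_\delta\Subset D$ such that no closed internal ray of $f$ meets $\ov{N_\delta}$ and later $\partial D$. Call an arc of an internal ray of $B_i(f_n)$ \emph{escaping} if it starts in $\ov{N_\delta}$ and ends outside $N_1$.

\smallskip
{\it Claim. Let $\alpha_n$ be arcs of internal rays with diameters bounded below, whose initial points tend to a prepole $z\neq\infty$. Then for some $s\geq1$ and all large $n$, the arc $f_n^s(\alpha_n)$ contains an escaping arc.}
\smallskip

Let $t\geq1$ be minimal with $f^t(z)=\infty$. Then $f_n^t\to f^t$ near $z$. So $f_n^t(\alpha_n)$ starts at a point tending to $\infty$ and leaves $N_{2\lambda^{-j}}$, for some fixed $j$. It crosses the annulus with radii $\delta\lambda^{-j}/2$ and $2\lambda^{-j}$ in the outward direction. On this annulus $f_n^j\to f^j$, which proves the claim with $s=t+j$.

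Suppose that infinitely many $f_n$ have escaping arcs. For each, choose one whose terminal modulus $\rho_n$ is so close to the infimum that $\rho_n^2$ is below the infimum. It crosses $\partial D$ at a point $z_n$. By the choice of $\delta$, the modulus of $z_n$ tends to $1$. Hence $z_n$ tends to a point of $\partial D\setminus\mathcal B(f)$, which is a finite prepole. The claim, applied to the part of the arc after $z_n$, gives an escaping arc with terminal modulus at most $\rho_n^2$. This is a contradiction, so there are no escaping arcs for large $n$.

By Theorem \ref{puzzle}(2), a nontrivial tail containing one prepole contains infinitely many. The subarcs between two finite ones satisfy the hypothesis of the claim, which is impossible.
\end{proof}

We need the following compactness statement. For $d=4$ it is proved in \cite{GN}, whose normalization we borrow.

\begin{lem}\label{compact}
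A hyperbolic component $\HH\subset\mathcal X_d$ contained in $\mathcal Q$ has compact closure.
\end{lem}

\begin{proof}
Let $f_n\in\HH$ diverge. Conjugate so that the two closest roots are $0$ and $1$. After relabelling, we are in the situation above with $m<d$.

For large $R$ and then large $n$, the map $f_n$ sends $\partial\D_R$ into $\D_R$. Let $j>m$. If $B_j(f_n)$ met $\partial\D_R$, the smallest disk $\psi_{j,n}(\ov\D_r)$ meeting $\partial\D_R$ would be forward invariant and disjoint from $\D_R$, which is absurd. Thus $B_j(f_n)$ shrinks to $\infty$.

Let $\varphi$ be the inverse branch of $f$ fixing $\infty$. Choose neighborhoods $D\subset D_1\Subset N_1$ of $\infty$ as in Theorem \ref{puzzle}(2), and a small half-disk $S$ about $1$ in $\ov\D$, such that $\psi_i(S)\subset D_1$ and $\psi_i^{-1}(\ov D)$ lies in the relative interior of $S$, for $i\leq m$. We claim that no point $z$ with $z,f(z)\in D\setminus\{\infty\}$ is a limit of points $z_n$ lying in root components of $f_n$ of level one.

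Otherwise $f_n(z_n)=\psi_{i,n}(u_n)$ with $i\leq m$ and $u_n\to u$. Nontrivial ends avoid $\partial D$, $\partial D_1$ and $\infty$. By Lemma \ref{tail}, $\psi_i(u)\in D\setminus\{\infty\}$. Choose a continuum $T\subset S\setminus\{1\}$ containing a point $r\in(0,1)$ and all $u_n$ with $n$ large. By the same lemma, $\psi_{i,n}(T)$ stays in a compact subset of $D_1\setminus\{\infty\}$. There $f_n$ has an inverse branch $\varphi_n\to\varphi$. The identity $\varphi_n(\psi_{i,n}(v))=\psi_{i,n}(\sqrt v)$ holds at $v=r$, hence on $T$ by uniqueness of lifts. So $z_n\in B_i(f_n)$, a contradiction.

It follows that, for fixed $M$ and large $R$, the root components of $f_n$ of levels $1,\dots,M$ do not accumulate on $\partial\D_R$.

In the plane of $f_0$, a small Jordan curve in some $\Gamma_M$ surrounding $\infty$ meets every immediate basin. Take a minimal subarc, possibly a point, from $\bigcup_{i\leq m}\ov{B_i}$ to $\bigcup_{j>m}\ov{B_j}$. Its interior lies in the closures of components of levels $1,\dots,M$. Under $h_{f_n}$ its initial point stays bounded, by Lemma \ref{tail}, and its terminal point tends to $\infty$. So its image crosses $\partial\D_R$, a contradiction.
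\end{proof}

\subsection{Clear points}

Now let $f_n\in\HH\subset\mathcal Q$ converge to $f\in\mathcal X_d$, and write $h_n=h_{f_n}$. Call $z\in J(f)$ \emph{clear} if, for each $U$ of positive level, the sets $U(f_n)$ do not accumulate at $z$. The modulus argument in the next proof is akin to that used for limits of external rays in \cite{PZ}.

\begin{lem}\label{periodic}
Every periodic point $z\in J(f)$ is clear.
\end{lem}

\begin{proof}
Choose $p$ such that $g=f^p$ fixes $z$ and, if $\e=\e(z)$ is nontrivial, has a polynomial-like restriction $g:Y'\to Y$ with filled Julia set $\e$. Put $g_n=f_n^p$ and $b=2^p$. If $z$ is not clear, then a bounded number of iterations gives $i$ and points $z_n\to z$ with
$$z_n\notin B_i(f_n),\qquad w_n=g_n(z_n)=\psi_{i,n}(u_n)\in B_i(f_n).$$
Let $u_n\to u$. By Lemma \ref{tail}, $\psi_i(u)$ is the unique point of $\e\cap\ov{B_i}$, so $u^b=u$. Put $\beta_n(\zeta)=\psi_{i,n}(ue^\zeta)$ for $\re\zeta\leq0$. Then $g_n(\beta_n(\zeta))=\beta_n(b\zeta)$, and $w_n=\beta_n(\zeta_n)$ with $\zeta_n\to0$. It suffices to show that $w_n'=\beta_n(\zeta_n/b)$ tends to $z$. Indeed, $g_n$ is injective on a fixed neighborhood of $z$, so this forces $z_n=w_n'\in B_i(f_n)$.

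If $\e$ is trivial, this follows from Lemma \ref{tail}. Otherwise that lemma gives a small $\eta>0$ such that $\beta_n(\{|\zeta|\leq\eta\})$ stays in a compact subset of $Y'$. Choose $s_n$ with $\eta/b<|b^{s_n}\zeta_n|\leq\eta$. The segments $T_n=b^{s_n}[\zeta_n/b,\zeta_n]$ converge to a segment $T\not\ni0$, and $\beta_n(T_n)$ converges to a continuum $E\subset Y'$. By Lemma \ref{tail} and Theorem \ref{puzzle}(4), $E$ misses $\e$, and it misses a suitable arc in $B_i$ from $\xi_i$ to $\psi_i(u)$. This arc joins $\e$ to the complement of $Y'$. Hence there are Jordan domains with $E\subset O\Subset O'\Subset Y'\setminus\e$.

Pull $O$ and $O'$ back $s_n$ times by the polynomial-like restriction of $g_n$, along the orbit of $\beta_n([\zeta_n/b,\zeta_n])$. We get disks $O_n\Subset O_n'$ with $w_n,w_n'\in O_n$. Points of $O'$ leave the domain in a bounded number of steps, so each critical point lies in boundedly many of the successive pullbacks. Thus the degrees are bounded, and the modulus of $O_n'\setminus\ov{O_n}$ is bounded below. The disk $O_n'$ contains no fixed point of $g_n$, while both $w_n$ and some such fixed point tend to $z$. Therefore $\operatorname{diam}O_n\to0$.
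\end{proof}

\begin{lem}\label{collide}
Let $z$ be clear and not a finite prepole. Suppose that $x_n\to x$, $y_n\to y$, and that $h_n(x_n)$ and $h_n(y_n)$ tend to $z$. Then $x$ and $y$ lie in the same end of $f_0$.
\end{lem}

\begin{proof}
Since $z$ is clear and $\psi_{i,n}\to\psi_i$ locally uniformly, $x,y\notin\mathcal B(f_0)$. The set $\Gamma_M(f_0)$ lies in a finite union of closed components of positive level, compact subsets of immediate basins, and closed internal rays of dyadic angle. If $z\neq\infty$, then by Lemma \ref{tail} the sets $h_n(\Gamma_M(f_0))$ miss a fixed disk about $z$ for large $n$. So $x_n$ and $y_n$ lie in one component of $\CC\setminus\Gamma_M(f_0)$. As $M$ is arbitrary, Theorem \ref{puzzle}(2),(3) gives the result. If $z=\infty$, apply the same argument to the boundaries of the neighborhoods of $\infty$ in Theorem \ref{puzzle}(2). It gives $x=y=\infty$.
\end{proof}

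\section{Characterization of maps on $\partial\HH$}\label{s4}

In this section $\HH$ is a capture component. Fix $q\in\mathcal C$ and $q_n\in\operatorname{int}\mathcal C$ with $q_n\to q$. By Lemma \ref{compact} we may assume that $f_n=\Psi(q_n)$ converges to some $f\in\mathcal X_d$. All ends of $f_0$ are trivial, since they contain no critical point.

\subsection{Convergence of root components}

\begin{pro}\label{uniform}
The map $f$ has no parabolic cycle, and $\psi_{i,n}\to\psi_i$ uniformly on $\ov\D$.
\end{pro}

\begin{proof}
A parabolic point would be the common limit of $h_n(x)$ and $h_n(y)$ for two distinct periodic points $x,y$ of $f_0$. This contradicts Lemmas \ref{periodic} and \ref{collide}.

The nontrivial periodic ends of $f$ meet $\partial B_i$ in a finite set $F$ of landing points of periodic rays. By the Snail Lemma these points are repelling. Let $\epsilon$ be so small that no other orbit stays $\epsilon$-close to the orbit of a point of $F$.

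Suppose that $\|\psi_{i,n}-\psi_i\|>\epsilon$ for infinitely many $n$. Choose $u_n$ of least absolute value at which the distance equals $\epsilon$. Then $u_n\to u\in\partial\D$. The radial arcs ending at $u_n$ give a nontrivial tail $L$ with $x=\psi_i(u)\in L\subset\e(x)$. By minimality, $f^s(L)$ lies within $\epsilon$ of $f^s(x)$ for all $s\geq0$. Since $\e(x)$ is nontrivial, $f^s(x)\in F$ for large $s$. Then $f^s(L)$ is a point, a contradiction.
\end{proof}

We have $f_n^{\ell(U)}\circ\psi_{U,f_n}=\psi_{i,n}\circ Q_U$ on the uniformly locally connected sets $\Lambda_U(q_n)$. Hence for each $U$ the maps $\psi_{U,f_n}$ are equicontinuous. Along a diagonal subsequence they converge to maps $\psi_U:\Lambda_U(q)\to\CC$ satisfying the identities of Fact \ref{model}. On each $\partial U$ the maps $h_n$ converge uniformly to
$$h=\psi_U\circ\gamma_{U,q}.$$

Each disk of $\Lambda_U(q)$ is mapped conformally onto a root component of $f$. By Hurwitz's theorem distinct disks, for the same or for different $U$, have distinct images. Every root component of $f$ occurs, since each of its compact connected subsets lies in some $U(f_n)$ of bounded level. By Lemma \ref{tree}, $\psi_U$ is injective, for otherwise its image would contain a cyclic chain of disks.

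\begin{fact}\label{local}
Every point of $J(f)\setminus X(f)$ is clear. If $z\in X(f)$ and $N$ is large, put $w=f^N(z)$ and $S=\{i:w\in\partial B_i(f)\}$. Then $w$ is clear, and there is $y\in J(f_0)$ such that $h_n(y_n)\to w$ implies $y_n\to y$. The root components touching $w$, and those touching $y$, are exactly the $B_i$ with $i\in S$.
\end{fact}

\begin{proof}
If $U(f_n)$ accumulates at a point $w$, then $f^{\ell(U)}(w)\in\ov{B_i}$ for the corresponding root $\xi_i$, by Proposition \ref{uniform}. This proves the first assertion.

Take $N$ so large that the orbit of $w$ contains no critical point, $S$ does not grow along it, and $w$ is not a finite prepole. Suppose that $w_n\in U(f_n)$ tends to $w$, where $\ell=\ell(U)\geq1$. Then $i\in S$. By Proposition \ref{uniform}, $f_n^\ell(w_n)$ has an $f_n^\ell$-preimage in $B_i(f_n)$ tending to $w$. By local injectivity this preimage is $w_n$, a contradiction. So $w$ is clear, and Lemma \ref{collide} provides $y$. For $i\in S$ we get $y=\psi_{i,f_0}(\psi_i^{-1}(w))$. The last assertion follows from $h(y)=w$ and clearness.
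\end{proof}

\subsection{Sides}

A \emph{side} at $z$ is a root component $A$ together with the germ of an arc of $\partial A$ having $z$ as an endpoint. The finitely many root components touching $z$ are cyclically ordered, and each gives two sides. Two sides are \emph{adjacent} if they face each other across the gap between consecutive components. If only one component touches $z$, its two sides are adjacent. We use these terms for both $f_0$ and $f$. By the description of the $\psi_U$ above, $h$ induces a bijection from the sides of $f_0$ to the sides of $f$, commuting with the dynamics.

\begin{lem}\label{adjacent}
The map $h$ sends adjacent sides to adjacent sides.
\end{lem}

\begin{proof}
Let $s,s'$ be adjacent at $x$, and let $z=h(x)$. Take $N,w,S,y$ as in Fact \ref{local}, with $N$ exceeding by more than $\max_j\ell(U_j)$ the last time at which the orbit of $z$ meets a critical point. Then $f_0^N(x)=y$. The sides $f_0^N(s)$ and $f_0^N(s')$ are adjacent and belong to immediate basins $B_i,B_{i'}$, possibly equal. The internal rays landing at $h_n(y)$ converge uniformly to those landing at $w$, so their cyclic orders agree. Hence the corresponding sides at $w$ are adjacent.

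Let $D$ be a small disk about $w$. Let $\Sigma$ be the sector of $D$ between the rays of $B_i$ and $B_{i'}$ which contains these two sides. The critical values of $f_n^N$ on the component of $f_n^{-N}(D)$ containing $z$ tend to $w$ and lie in $\bigcup_{j\in S}B_j(f_n)$. Reroute the two corresponding rays of $f_n$ inside their basins, within a shrinking neighborhood of $w$, so that they run close to the two sides. We can do this so that the sector $\Sigma_n$ between them contains none of these critical values.

The inverse branch of $f_n^N$ on $\Sigma_n$ which sends the vertex to $h_n(x)$ sends the two sides to $h_n(s)$ and $h_n(s')$. These branches converge to an inverse branch of $f^N$ on $\Sigma$. It sends the two adjacent sides at $w$ to $h(s)$ and $h(s')$.
\end{proof}

Let $s$ be a side of $U$ at $x$. Follow $\partial U$ from $x$ in the direction of $s$ up to the first point $x^*$ with $\gamma_{U,q}(x^*)=\gamma_{U,q}(x)$; this may take a full turn. Let $|s|_q\in(0,1]$ be the length of this arc, in turns, and let $s^*$ be the side at $x^*$ lying in it. Since $\Lambda_U(q)$ is a tree of disks, $h(s)$ and $h(s^*)$ are the two sides of one root component at $h(x)$. By Lemma \ref{adjacent} we obtain:

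\begin{fact}\label{contour}
The sides at $h(x)$ are exactly the images of the sides obtained from $s$ by repeatedly applying $*$ and passing to the adjacent side.
\end{fact}

Let $\sim_q$ be the equivalence relation on $J(f_0)$ generated by the pairs $x,x'\in\partial U$ with $\gamma_{U,q}(x)=\gamma_{U,q}(x')$. By Fact \ref{contour}, the fibers of $h:X(f_0)\to X(f)$ are classes of $\sim_q$.

\subsection{The dynamics of the limit map}

\begin{pro}\label{semi}
The map $f$ is semi-hyperbolic.
\end{pro}

\begin{proof}
Suppose that $c\in J(f)$ is a recurrent critical point. It has the form $\psi_{U_j}(\omega_j)$, so $c\in X(f)$. Take $N,w,S,y$ as in Fact \ref{local} for $z=c$. Choose $n_k$ such that $f^{n_k}(w)\to c$ and $f_0^{n_k}(y)$ converges to some $x$. Then $x\in\partial B_i(f_0)$ for all $i\in S$, and $h(x)=c$. Hence $f_0^N(x)=y$. As $f_0^N$ is locally injective at $x$, exactly $\#S$ root components touch $x$. So they are all immediate basins, and $*$ does not move the base point $x$. By Fact \ref{contour} there are $2\#S$ sides at $c$. But their number is $2\#S\cdot\deg(f^N,c)$, a contradiction.
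\end{proof}

By Ma\~n\'e's theorem \cite{Ma} (see also \cite{CJY}), $f$ has no rotation domain, and there is $r>0$ with the following property. The components of $f^{-n}(D)$, for disks $D$ of radius $r$ centered on $J(f)$, have uniformly bounded degree and uniformly shrinking diameters. In particular $J(f)$ has zero area. Every critical orbit enters $\bigcup\ov{B_i}$, so the Fatou set is $\mathcal B(f)$.

\begin{lem}\label{meets}
Every nontrivial continuum $L\subset J(f)$ meets $X(f)$.
\end{lem}

\begin{proof}
Otherwise $L$ lies in an end. After iterating, we may assume that this end is periodic, and so is the filled Julia set $\e$ of a polynomial-like map $g$. The critical points of $g$ lie in $X(f)$, so their orbits enter the finite set $\e\cap\bigcup\ov{B_i}$. As $\e$ has no interior, it is a dendrite, and we may take $L$ to be an arc. Each $g^n$ is locally injective on $L$, hence injective on $L$. Cover $\e$ by finitely many subcontinua of diameter less than $r$. Each meets the arc $g^n(L)$ in a connected set. Thus $L$ is covered by a fixed number of sets whose diameters tend to $0$, which is absurd.
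\end{proof}

\begin{pro}\label{quot}
The map $h$ extends to a continuous surjection $J(f_0)\to J(f)$ with $f\circ h=h\circ f_0$, whose fibers are the classes of $\sim_q$.
\end{pro}

\begin{proof}
We may assume that the graphs of $h_n|_{J(f_0)}$ converge. Let $L(x)$ be the fiber of the limit over $x$. It lies in $J(f)$, and it is connected because $J(f_0)$ is locally connected. The sets $L(x)$ cover $J(f)$, since repelling cycles persist.

We claim that $z\in L(x)\cap X(f)$ implies $x\in X(f_0)$ and $z=h(x)$. Let $x_n\to x$ with $h_n(x_n)\to z$, and take $N,w,y$ as in Fact \ref{local}. Then $f_0^N(x)=y$. Join $f_n^N(h_n(x_n))$ to $h_n(y)$ by a path $\sigma_n$ which shrinks to $w$ and avoids the immediate basins: follow the segment until it first meets some $\ov{B_i(f_n)}$, and then follow the boundary, using Proposition \ref{uniform}.

As $w$ is clear, $\sigma_n$ avoids all forward images of the components $U_j(f_n)$. So $h_n$ carries the $f_0^N$-lifts of $h_n^{-1}(\sigma_n)$ to the $f_n^N$-lifts of $\sigma_n$. The path $h_n^{-1}(\sigma_n)$ shrinks to $y$, so its lift from $x_n$ ends at $x$. Hence a lift of $\sigma_n$ joins $h_n(x_n)$ to $h_n(x)$. Its diameter tends to $0$, which proves the claim.

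Thus $L(x)$ contains at most one point of $X(f)$. A nontrivial continuum contains two disjoint ones, so $L(x)$ is a point by Lemma \ref{meets}. This gives the extension. By the claim, the fibers over $X(f)$ are those already described. The other fibers are points, by Fact \ref{local} and Lemma \ref{collide}.
\end{proof}

\section{Rigidity and boundary regularity}\label{s5}

We show that $q$ determines $f$, and that $f$ determines $q$.

\begin{thm}\label{extend}
The map $\Psi$ extends to a continuous surjection $\mathcal C\to\ov\HH$.
\end{thm}

\begin{proof}
By Lemma \ref{compact}, it suffices to show that two limits $f,\tilde f$ belonging to the same $q$ coincide. Define $\Phi=\tilde h\circ h^{-1}$ on $J(f)$ and $\Phi=\tilde\psi_U\circ\psi_U^{-1}$ on $\psi_U(\Lambda_U(q))$. By Proposition \ref{quot}, $\Phi$ is a homeomorphism between the Julia sets, and these are locally connected. So the diameters of the Fatou components tend to $0$, and $\Phi$ is a homeomorphism of $\CC$. It conjugates $f$ to $\tilde f$ and is conformal on the Fatou set.

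We apply the criterion of \cite[Lemma 12.1]{KSS}, in the form given in \cite[\S9]{RWY}. Let a homeomorphism $\Phi$ be conformal off a set $J$, where $J$ and $\Phi(J)$ have zero area. Suppose that each $z\in J$ has a nest of disks shrinking to $z$, whose shapes about $z$ are bounded by a constant independent of $z$, and whose images have bounded shape about $\Phi(z)$. Then $\Phi$ is quasiconformal. Here the shape is the ratio of the outer to the inner radius.

For $z\in J(f)$ choose $n_k$ with $f^{n_k}(z)\to z'$, and pull back a small round disk about $z'$ to $z$. The $\Phi$-images of the pullbacks are pullbacks under $\tilde f$ of a fixed small disk. Both maps are semi-hyperbolic, so distortion estimates for maps of bounded degree give the hypotheses. Thus $\Phi$ is quasiconformal, and hence conformal. It fixes $0,1,\infty$, so it is the identity. The markings agree because $c_j=\psi_{U_j}(\omega_j)$.
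\end{proof}

\begin{thm}\label{inject}
The extended map $\Psi$ is injective.
\end{thm}

\begin{proof}
Let $\Psi(q)=\Psi(q')=f$, with associated maps $h,\psi_U$ and $h',\psi_U'$. Call a side $s$ of $f_0$ \emph{good} if $h(s)=h'(s)$. On $\partial U$ we have $f^{\ell(U)}\circ h=f^{\ell(U)}\circ h'$, so $s$ is good exactly when $h=h'$ on an arc representing $s$. The sides of the immediate basins are good. If $s$ is good, so are $f_0(s)$ and, by Lemma \ref{adjacent}, the side adjacent to $s$.

\smallskip
{\bf Step 1.} {\it If $s$ is good, then $|s|_q=|s|_{q'}$.}

Let $s$ be a side of $U$ at $x$. We use induction on $\ell(U)$; for level zero both lengths are $1$. The exterior rays of $\Lambda_U(q)$ with angles $x$ and $x^*$ land at $\zeta=\gamma_{U,q}(x)$. They bound a sector containing exactly one branch of $\Lambda_U(q)\setminus\{\zeta\}$. Let $\nu$ be the number of $j\in I(U)$ with $\omega_j$ in this branch. Near $\zeta$, the polynomial $q_U$ maps the sector injectively to the sector of $f_0(s)$. So the argument principle for its derivative gives, as for the sectors of \cite{GM},
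$$\delta_U|s|_q=|f_0(s)|_q+\nu.$$

Let $A$ be the root component carrying $h(s)$, attracted by $\xi_i$ say. Let $K$ be the component of $f^{-\ell(U)}(\ov{B_i})$ containing $A$. The map $\psi_U$ embeds $\Lambda_U(q)$ in the tree of disks $K$. Therefore $\nu$ is the number of $j\in I(U)$ for which $c_j(f)$ lies in the component of $K\setminus\{h(x)\}$ containing $A$. This description is the same for $q$ and $q'$, which completes the induction.

\smallskip
{\bf Step 2.} {\it $h=h'$ on $X(f_0)$.}

If $s$ is good, Step 1 shows that $s^*$ is the same side for $q$ and $q'$, and so it is good. By Fact \ref{contour}, if one side at $x$ is good then all sides at $x$ are good. Hence a maximal arc of $\partial U$ on which $h=h'$ can have no endpoint. So one good side of $U$ makes all sides of $U$ good, and also all sides of the components touching $U$. By Theorem \ref{puzzle}(2), every $U$ is joined to an immediate basin by a finite chain of touching components.

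\smallskip
{\bf Step 3.} {\it $q=q'$.}

By Step 2, $\psi_U$ and $\psi_U'$ have the same image. The map $(\psi_U')^{-1}\circ\psi_U$ on $\Lambda_U(q)$ and the map $\gamma_{U,q'}\circ\gamma_{U,q}^{-1}$ on its complement fit together to a homeomorphism of $\C$. It is holomorphic off a piecewise analytic curve and has the form $z+O(1/z)$, so it is the identity. Thus $\psi_U=\psi_U'$ for all $U$. The identities of Fact \ref{model} now give $q=q'$, with the same markings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ball}]
By Theorems \ref{extend} and \ref{inject}, $\Psi$ is a homeomorphism from the closed ball $\mathcal C$ onto $\ov\HH$, sending the interior onto $\HH$. The second statement is Proposition \ref{semi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quasi}]
Let the free critical point $c$ enter $B_i$ after $k$ steps for maps in $\HH$, and let $f\in\partial\HH$. If $c\in\partial B_i(f)$, then $c=h(x)$ with $x\in\partial B_i(f_0)$. There are more sides at $c$ than at $x$. By Fact \ref{contour}, $x$ lies on some $\partial U$ with $D_U\geq2$, and this $U$ is eventually mapped to $B_i$. This contradicts the local injectivity of $f_0^{\ell(U)}$ at $x$.

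So $\partial B_i(f)$ contains neither a critical nor a parabolic point. By \cite[\S7]{RWY}, $\ov{B_i(f)}$ is the filled Julia set of a polynomial-like restriction of an iterate, hybrid equivalent to a power map. Hence it is a closed quasidisk, and it moves holomorphically for $g$ near $f$. Extend the motion to a motion $H_g$ of $\CC$.

We finish with the usual transfer to the parameter plane (see \cite{DH}, and \cite{WY} for capture components of Siegel polynomials). The map $g\mapsto H_g^{-1}(g^k(c(g)))$ is nonconstant and quasiregular near $f$. So the preimage of $B_i(f)$ is locally a quasiconformal image of finitely many sectors whose closures meet only at the vertex. Near $f$, the component $\HH$ is a union of some of them. As $\ov\HH$ is a closed disk, it is exactly one. Thus the Jordan curve $\partial\HH$ is locally a quasiarc.
\end{proof}

\section{Proof of Theorem \ref{nlc}}\label{s6}

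\subsection{Failure of local connectivity}

Compactness is Lemma \ref{compact}. For the rest we use parabolic implosion, the source of the examples of Lavaurs \cite{La} and Milnor \cite{M2}. We look for a parabolic map at which the phases realized by $\HH$ have a bounded isolated part.

Label so that the extraneous cycle attracts $c_1$, a component $V$ of its immediate basin touches $B_1$, and $c_2$ enters $B_1$ after $k$ steps. Put $v(g)=g^k(c_2(g))$. Let $p$ be the period of the end of $f_0$ containing $\ov V$. This end meets $\ov{B_1}$ in a single point $a=\psi_{1,f_0}(u)\in\partial V$. The map $f_0^p$ fixes $a$ and the ray landing there. By the cyclic order at $a$, it also fixes $V$. It has degree two both on $V$ and on the end, so the end is the closed disk $\ov V$. The fixed points of $f_0^p$ in $\ov V$ are $a$ and the attracting point. Put $b=2^p$ and $\beta_g(\zeta)=\psi_{1,g}(ue^\zeta)$.

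\smallskip
{\bf Step 1 (Parabolic limits).} Let $\Pi$ be the compact set of limits of sequences $g_n\in\HH$ with $\mu(g_n)\to1$ and $W_j(g_n)=0$ for $j\geq3$. Let $f\in\Pi$. By Lemmas \ref{periodic} and \ref{collide}, the fixed points of $g_n^p$ converging to a multiple fixed point of $f^p$ come from one end of $f_0$. This end is nontrivial, so it is $f_0^j(\ov V)$ for some $0\leq j<p$. Hence the attracting point of $h_{g_n}(V)$ and the point $h_{g_n}(a)$ converge to a fixed point $x=x(f)$ of multiplicity exactly two. The multiple fixed points of $f^p$ are the $f^j(x)$. Likewise, for every $g\in\HH$ near $f$, one of the two fixed points of $g^p$ near $x$ is attracting.

We claim that $\psi_{1,f}(u)=x$. This point lies in $\e(x)$ by Lemma \ref{tail}. If it were repelling, the ray would be stable, and it would equal $\lim h_{g_n}(a)=x$. So by the Snail Lemma it is some $f^j(x)$ with $0\leq j<p$. Then $f^j(\e(x))=\e(x)$, so $u^{2^j}=u$ and $f_0^j(a)=a$. Hence $j=0$.

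We recall the theory of Lavaurs maps \cite{La,Sh}. There are Fatou coordinates $\Phi_f^+$ and $\Phi_f^-$ on attracting and repelling petals of $f^p$ at $x$, locally continuous in $f\in\Pi$, with the following property. Let $g_n\to f$, and let a fixed point of $g_n^p$ near $x$ have multiplier $e^{2\pi\ii\alpha_n}$, where $N_n-1/\alpha_n\to\sigma\in\C$ for integers $N_n\to+\infty$. Then
\begin{equation}\label{lav}
g_n^{pN_n}\longrightarrow(\Phi_f^-)^{-1}\circ(\Phi_f^++\sigma)
\end{equation}
locally uniformly where the right side takes values in the repelling petal. The intermediate orbits stay in a neighborhood of $x$ on which $g_n^p$ is injective.

For $\re\zeta\leq0$, $\zeta\neq0$, put $E_f(\zeta)=\Phi_f^-(\beta_f(b^{-s}\zeta))+s$ with $s$ large. Then $E_f(b\zeta)=E_f(\zeta)+1$. For $\re\zeta<0$, the function $E_f$ is holomorphic and depends continuously on $f$.

\smallskip
{\bf Step 2 (Prescribing the critical orbit).} Let $\re\zeta<0$ and let $m$ be large. Choose $g_n\in\HH$ with
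\begin{equation}\label{seq}
\mu=e^{2\pi\ii\alpha_n},\quad \frac1{\alpha_n}=n-\frac{\ii}{n},\quad W_2=u\exp(b^{m-n}\zeta),\quad W_j=0\ \ (j\geq3).
\end{equation}
Every limit $f$ of this sequence has $v(f)$ in the attracting petal, and
\begin{equation}\label{pos}
\Phi_f^+(v(f))=E_f(\zeta)+m.
\end{equation}
To see this, consider the arcs $\gamma_t=\beta_{g_n}([b^{-t-1}\zeta,b^{-t}\zeta])$. For a large fixed $s$, the arc $\gamma_s$ converges to a compact arc in the repelling petal. By \eqref{lav}, it can be pulled back $n-m-s$ times by the local inverse of $g_n^p$. Consecutive pullbacks share an endpoint, so by uniqueness of lifts they are the arcs $\gamma_t$, $s\leq t\leq n-m$. The last one ends at $v(g_n)$. Now \eqref{lav} with $\sigma=-m-s$ gives \eqref{pos}. The argument is locally uniform in $\zeta$.

As $m\to\infty$, the maps in \eqref{pos} accumulate only on $\Pi_*=\{f\in\Pi:v(f)=x(f)\}$. This set is finite. Indeed, it lies in the algebraic set where $W_j=0$ for $j\geq3$ and $v$ is a multiple fixed point of $f^p$. There the parabolic cycle must attract $c_1$, so there is no extraneous attracting cycle. By McMullen \cite{Mc}, an irreducible algebraic family with bounded periods of attracting cycles is trivial or consists of Latt\`es maps.

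For $f_*\in\Pi_*$ the immediate parabolic basin contains only one critical grand orbit. By Buff and Epstein \cite{BE}, the holomorphic index $\iota(f_*)$ of $f_*^p$ at $x$ then satisfies $\re(1-\iota(f_*))>1/\pi^2$.

\smallskip
{\bf Step 3 (The top of the basin).} Fix $f_*\in\Pi_*$ and drop it from the subscripts. Let $\mathcal L$ be the compact set of all limits of points of $B_1(g)$, as $g\to f_*$ in $\HH$. By Lemma \ref{tail} and Theorem \ref{puzzle}(4), there is a retraction $\pi:\mathcal L\to\ov{B_1}$ which moves points only within their ends. Its graph is closed, so it is continuous.

Let $\im E$ attain its maximum $y_0$ at $\zeta_0$. Then $\re\zeta_0=0$. For large $s$, the ends $\e(\beta(b^{-s}\zeta_0))$ lie near $\e(x)$ and are disjoint from it. They are full, so they have disk neighborhoods which pull back univalently under the polynomial-like map. By Koebe's theorem they shrink to $x$, so they eventually lie in the repelling petal. After dividing $\zeta_0$ by a power of $b$, we may thus assume that the petal contains $\e(z_0)$, where $z_0=\beta(\zeta_0)$, and that $E=\Phi^-\circ\beta$ near $\zeta_0$.

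The curve $\partial B_1$ contains no analytic arc. Otherwise $\psi_1$ would extend holomorphically across a point of dyadic angle, hence across $1$, with some local degree $l$. The functional equation would then give $2^l=d/(d-1)$.

Let $O_1$ be a small neighborhood of $\pi^{-1}(z_0)$. Let $Z$ be the component of $z_0$ in $\mathcal L\cap\ov{O_1}\cap\{\im\Phi^-\geq y_0\}$. Then $\pi(Z)$ is a connected subset of $\partial B_1$ near $z_0$. If it were an arc, the dense set of prepoles on it would belong to $Z$, and the arc would lie in the analytic curve $\{\im\Phi^-=y_0\}$. Hence $Z\subset\pi^{-1}(z_0)$. It follows that there are an open set $O\Subset O_1$ containing $z_0$ and a number $\eta>0$ such that
$$F=\partial O\cap\{\im\Phi^-\geq y_0-3\eta\}$$
is disjoint from $\mathcal L$. So a fixed neighborhood of $F$ misses $B_1(g)$ for all $g\in\HH$ in an open neighborhood $\mathcal N$ of $f_*$. Choose $\zeta(f_*)$ near $\zeta_0$, in the open left half-plane, such that $E(\zeta(f_*))$ lies in $\Phi^-(O)$ and has imaginary part greater than $y_0-\eta$.

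\smallskip
{\bf Step 4 (Choice of the map).} Let $\zeta$ run over a path in the left half-plane through all the points $\zeta(f_*)$, $f_*\in\Pi_*$. Lift the paths defined by \eqref{seq} to $\HH$. Take Hausdorff limits as $n\to\infty$ and then as $m\to\infty$. The result is a connected subset of the finite set $\Pi_*$, so it is a single map $f_*$.

Put $\zeta=\zeta(f_*)$ and use the objects of Step 3 for this $f_*$. For large $m$ we obtain $f\in\Pi\cap\mathcal N$, the limit of a subsequence of maps $g_n$ satisfying \eqref{seq}, such that $\re\iota(f)<1$ and
$$|\Phi_f^--\Phi_{f_*}^-|<\eta\ \text{ on }\ov O,\qquad E_f(\zeta)\in\Phi_f^-(O),\qquad \im E_f(\zeta)>y_0-2\eta.$$
Let $\kappa=\pi(1-\re\iota(f))>0$ and
$$G=\{\sigma\in\Phi_f^-(O)-E_f(\zeta):\im\sigma>-\kappa\}.$$
This is a bounded open set containing $0$.

\smallskip
{\bf Step 5 (Conclusion).} We claim that no sequence $g_j'\to f$ in $\HH$ satisfies $N_j-1/\alpha_j\to\sigma\in\partial G$. Let $\mu_1=e^{2\pi\ii\alpha_j}$ and $\mu_2$ be the two multipliers near $x$. Then
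$$\re\frac1{1-\mu_1}\to\frac12+\frac{\im\sigma}{2\pi},\qquad\frac1{1-\mu_1}+\frac1{1-\mu_2}\to\iota(f).$$
If $|\mu_2|<1$ for infinitely many $j$, then $\im\sigma\leq-2\kappa$, which is false. So $|\mu_1|<1$ and $\im\sigma\geq0$. By \eqref{lav} and \eqref{pos}, the points $(g_j')^{p(N_j-m)}(v(g_j'))$ of $B_1(g_j')$ converge to $(\Phi_f^-)^{-1}(E_f(\zeta)+\sigma)$. This point lies in $F$, contrary to Step 3. The claim follows.

Let $\mathcal G_n$ be the open set of maps near $f$ for which one of the two multipliers is $e^{2\pi\ii\alpha}$ with $n-1/\alpha\in G$. By the claim, $f$ has a neighborhood $\mathcal N'$ in which $\partial\mathcal G_n$ misses $\ov\HH$ for all large $n$. We have $g_n\in\mathcal G_n$ and $f\notin\ov{\mathcal G_n}$. So no connected subset of $\ov\HH\cap\mathcal N'$ contains both $f$ and $g_n$, and $\ov\HH$ is not locally connected at $f$. A short path from $g_n$ to $f$ first meets $\partial\HH$ inside $\mathcal G_n$, so the same holds for $\partial\HH$.

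\subsection{Existence in every degree}

For each $d\geq3$ we construct a hyperbolic map in $\mathcal Q$ with the following properties: $c_1$ is attracted by an extraneous cycle whose immediate basin touches $B_1$ at a periodic point, and all other free critical points are attracted by $\xi_1$. For $d\geq4$ its component satisfies the hypotheses of Theorem \ref{nlc}.

For $d=3$, there are maps with a parabolic point on $\partial B_1$ whose end is a quadratic-like copy of the filled Julia set of $z^2+1/4$; see \cite[\S\S5, 7]{RWY} and \cite{Ro}. Perturb such a map so that one of the two resulting fixed points of the return map is attracting. The other then lies on the boundary of its basin. By Lemma \ref{tail}, the periodic ray of $B_1$ lands there.

Let $f=z-P/P'$ be an example of degree $d-1$. Let $f_t$ be the Newton map of $P(z)(1-tz)$, for small $t$. The extraneous cycle, the touching point and the attractors of the old free critical points persist. In the coordinate $w=tz$, the maps $f_t$ converge away from $0$ to the quadratic Newton map of $w^{d-1}(1-w)$. The new critical point $c(t)$ converges in this coordinate to $(d-2)/d$. The limit map fixes $0$ with multiplier $\lambda=(d-2)/(d-1)$, and its other critical point is fixed. So $(d-2)/d$ has an infinite orbit converging to $0$.

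For $1\ll|z|\ll1/|t|$ we have $f_t(z)=\lambda z\,(1+O(1/|z|)+O(|tz|))$. Along an orbit these errors sum geometrically. Hence, for $t=\tau\lambda^n$ with $\tau$ small,
$$f_t^n(c(t))=\frac C\tau\big(1+O(|\tau|)+o(1)\big)\qquad(n\to\infty),$$
where $C\neq0$. Choose a point $z_1$ of large absolute value in a root component of $f$ of positive level attracted by $\xi_1$. By Rouch\'e's theorem, $f_t^n(c(t))=z_1$ for a sequence $t\to0$. These maps $f_t$ are hyperbolic.

It remains to check that they lie in $\mathcal Q$. Otherwise the maximal B\"ottcher disk of $f_t$ at $\xi_1$ has a free critical point on its boundary. Its closure is forward invariant, so it contains $z_1$ or a point tending to an old free critical point attracted by $\xi_1$. Such a point comes close to $\xi_1$ in a bounded number of steps, so its modulus stays away from $1$. By convergence of the B\"ottcher maps, its limit lies in $B_1(f)$. But this limit has positive level, a contradiction. This completes the proof of Theorem \ref{nlc}. \qed

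\end{document}
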